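# On Learning Nonlinear Recursive Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the learnability of recursive programs whose hidden registers are updated nonlinearly. For every fixed $k$, we give polynomial-time learning algorithms for programs with $k$ registers updated by arbitrary polynomials and any number of further registers updated linearly. Over machine integers, the target is identified exactly in Angluin's model, with no restriction on its degree. Over the rationals, it is identified on inputs up to any given length, in time polynomial in that length and in the sizes of the program and its outputs. P-finite automata are the special case of one nonlinear register, known in advance to count the input letters. With a second algorithm, we show that all polynomial-time programs with a fixed number of registers and operations $+,-,\times,\div$ are PAC learnable with membership queries, although their Hankel rank can be exponential. Under standard cryptographic assumptions, learning becomes intractable if one allows equality tests or an unbounded number of nonlinear registers.

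## 1 Introduction

Active learning aims to recover a model of a system by experimenting with it. In the *minimally adequate teacher* (MAT) model of Angluin [1], the learner may ask for the value of the target function on an input (a *membership query*). It may also propose a hypothesis, which the teacher accepts or refutes with a counterexample (an *equivalence query*). Deterministic automata [1] and weighted automata over a field [5] are learnable in polynomial time in this model.

Seen as a program, a weighted automaton applies a linear map to its registers at each input letter. Buna-Marginean, Cheval, Shirmohammadi and Worrell [10] took a step towards nonlinear programs by learning *P-finite automata*, in which the linear map depends polynomially on a counter. There the nonlinearity is confined to one register, whose value the learner always knows. Their result does not apply to a program that squares a register, multiplies two registers, or divides one by another.

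Such operations raise two difficulties. The registers are hidden, so the updates cannot be interpolated from samples. Moreover, the output can have exponential degree as a function of earlier register values, so treating each monomial as a new register is too expensive.

**Contributions of this paper.** We overcome both difficulties when the number $k$ of nonlinear registers is fixed. Our programs have $N$ control states, and those without division may have $n$ additional linear registers. Neither $N$ nor $n$ is fixed.

- *Machine integers.* Polynomial programs over $\mathbb Z/2^w$, on words or on trees of bounded arity, are exactly learnable in polynomial time with $O(Nnw^{k+1})$ equivalence queries (Theorem 4.3). This bound depends neither on the degree nor on the length of counterexamples.
- *Unbounded arithmetic.* Polynomial programs over $\mathbb Z$ can be predicted with $O(NnB^{k+1})$ mistakes on any sequence of inputs whose outputs have at most $B$ bits (Corollary 4.4). Over $\mathbb Q$, they can be identified on all words of length at most $m$, in time polynomial in $m$ and in the sizes of the program and its outputs (Theorem 4.7).
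- *Division.* Programs with $k$ registers and operations $+,-,\times,\div$ that run in polynomial time can be identified in polynomial time on all words of length at most $m$. In particular, they are PAC learnable with membership queries (Theorem 5.6). This needs a new algorithm, since these programs can be exponentially more succinct than weighted automata.
- *Limits.* The exponent must grow with $k$. Learning is cryptographically hard if $k$ is unbounded, if equality tests are allowed, or if the modulus is a large prime (Section 6).

The bounded-length results also give polynomial-time MAT learners in the sense of [10], and so formally contain the learnability of P-finite automata. That last step uses a generic enumeration (Proposition 3.2), and the substance lies in the bounded-length statements. We leave open whether, over $\mathbb Q$, a polynomial-time learner can make do with a number of equivalence queries polynomial in the program size alone. Our hypotheses generally have more registers than the target.

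**Related Work.** Our division-free programs on words are the polynomial automata of Benedikt et al. [6], with the registers divided into linear and nonlinear ones. To our knowledge, no polynomial-time learner was known for them beyond the P-finite case. Work subsequent to [10] has treated linear updates over number rings [4] and general semirings [7].

The learner of Section 4.2 is an adaptation of known algorithms for weighted automata over rings [9, 12] and on trees [17]. The new point is that it runs in polynomial time on nonlinear targets. This rests on Kempner's description of polynomial functions modulo an integer [14], which Seidl, Flexeder and Petter [19] used to analyse *given* programs over $\mathbb Z/2^w$. Lagarias and Reeds [16] and Krawczyk [15] predict unknown polynomial recurrences, but with visible state and no input.

Propositions 4.6 and 5.5 use the determinant method of Bombieri–Pila and Heath-Brown [8, 11]; the latter proposition is also close in spirit to work of Walsh [21]. The use of future outputs as state coordinates comes from realisation theory [20]. The layered predictor in Section 5.2 is modelled on the algorithms for nested differences of Helmbold, Sloan and Warmuth [13].

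## 2 Overview

### Polynomial Programs

The following program has nonlinear registers $x_1,x_2$ and a linear register $y$.

```
def prog(x1, x2, y) =
  match read() with
  | None   -> return x1 * y
  | Some a -> prog(x1*x1 + x2, x1, x2 * y)
  | Some b -> prog(x1*x2 + 1, x2 + 3, y)
def main() = prog(1, 1, 1)
```

On $w$-bit integers it has $2^{3w}$ possible configurations, and its degree doubles with each letter $a$. However, a product of $j$ consecutive integers is divisible by $j!$. Hence every polynomial agrees, as a function modulo $2^w$, with one of degree less than $2w$ in each variable. It follows that the program is equivalent to a weighted automaton over $\mathbb Z/2^w$ of dimension polynomial in $w$.

This finite phenomenon also constrains programs over $\mathbb Z$. It forces large minors of the Hankel matrix $(f(uv))_{u,v}$ to be divisible by a high power of $2$. If the entries are small, then these minors must vanish.

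### Programs with Division

A single division destroys the rank bound.

```
def prog(x) =
  match read() with
  | None   -> return 1/x
  | Some 0 -> prog(2*x)
  | Some 1 -> prog(2*x + 1)
def main() = prog(1)
```

The block of the Hankel matrix indexed by words of length $m$ is a Cauchy matrix, of rank $2^m$.

### Learning Algorithm

For such programs we keep a list of suffixes $c_1,\dots,c_\ell$. We represent the hidden state after a word $u$ by its *observation*
$$o(u)=(f(uc_1),\dots,f(uc_\ell)).$$
For each letter $\sigma$ and each $j$, an online predictor tries to compute $f(u\sigma c_j)$ from $o(u)$. If it errs too often, we add $\sigma c_j$ to the list.

The progress measure that replaces Hankel rank is as follows. Each suffix determines a rational function of the registers, and we associate with it the exterior product of its numerator and denominator. If this product lies in the span of those of the listed suffixes, then the value to be predicted is a piecewise rational function of the observation, and the predictor makes few mistakes. So every added suffix enlarges a subspace of a space of polynomial dimension.

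## 3 Background

Logarithms are to base $2$, and $v_p$ denotes the $p$-adic valuation. The *size* of a fraction $a/b$ in lowest terms is the least $B\ge1$ with $|a|,|b|<2^B$. Polynomials and rational functions in programs are given by arithmetic circuits. We write $s$ for the length of the encoding of the target. Constants in asymptotic bounds may depend on $k$.

Let $p$ be prime and $w\geq 1$. Let $A$ be an integer matrix with nonzero invariant factors $d_1,\dots,d_r$. By the Smith normal form, the row span and the column span of $A$ modulo $p^w$ both have $p^{\lambda(A)}$ elements, where
$$\lambda(A)=\sum_{i=1}^r\max(0,\,w-v_p(d_i)).$$
In particular, if $A$ is a nonsingular $r\times r$ matrix, then
$$v_p(\det A)\ \ge\ rw-\lambda(A). \tag{1}$$
When $w=1$, the number $\lambda(A)$ is the rank of $A$ modulo $p$.

The next proposition is classical [14].

**Proposition 3.1.** *Let $\mathcal P$ be the module of polynomial functions $(\mathbb Z/p^w)^k\to\mathbb Z/p^w$. Then*
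$$\binom{w+k}{k+1}\ \le\ \log_p|\mathcal P|\ \le\ p^k\binom{w+k}{k+1}.$$

*Proof.* For $\alpha\in\mathbb N^k$, put $\alpha!=\prod_i\alpha_i!$ and
$$x^{\underline\alpha}=\prod_i x_i(x_i-1)\cdots(x_i-\alpha_i+1).$$
These polynomials form a basis of $\mathbb Z[x_1,\dots,x_k]$. All integer values of $x^{\underline\alpha}$ are divisible by $\alpha!$, and the $\alpha$-th finite difference of $\sum_\beta c_\beta x^{\underline\beta}$ at the origin is $\alpha!\,c_\alpha$. So this sum is the zero function modulo $p^w$ exactly when $p^w\mid\alpha!\,c_\alpha$ for all $\alpha$. Therefore
$$\log_p|\mathcal P|=\sum_\alpha\max(0,\,w-v_p(\alpha!)).$$
Both bounds now follow from $\sum_i\lfloor\alpha_i/p\rfloor\le v_p(\alpha!)\le|\alpha|$ and the identity $\sum_{\beta\in\mathbb N^k}\max(0,w-|\beta|)=\binom{w+k}{k+1}$. ∎

A learner *identifies $f$ up to length $m$* if it finds a hypothesis that agrees with $f$ on $\Sigma^{\le m}$, with membership queries and counterexamples confined to $\Sigma^{\le m}$. For this it suffices to run a MAT learner on the truncation $f_{\le m}$, which equals $f$ on $\Sigma^{\le m}$ and is zero elsewhere.

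If the hypotheses can be evaluated in polynomial time, then equivalence queries can be replaced by sampling [2]. This gives PAC learning with membership queries, under any distribution on $\Sigma^{\le m}$.

As in [10], the running time of a MAT learner may depend polynomially on the length of the longest counterexample. This permits the following delaying argument, of a kind discussed by Pitt [18].

**Proposition 3.2.** *Suppose that a learner identifies the target program up to length $m$ in time $T(m)$, for every $m$, where $T$ is nondecreasing. Then there is a MAT learner that runs in time polynomial in $m$ and $T(m)$, where $m$ is the length of the longest counterexample.*

*Proof.* Run the given learner with length bound $0$. Whenever one of its equivalence queries receives a counterexample longer than the current bound, restart it with that length as the bound.

After its $i$-th equivalence query overall, also submit the $i$-th binary string if this encodes a program of the syntactic class under consideration, and ignore any counterexample to it. Stop when some hypothesis is accepted.

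The enumeration ensures termination. The given learner is started at most $m+1$ times, and each run takes at most $T(m)$ steps. ∎

## 4 Polynomial Programs

### 4.1 The Hankel Matrix

Let $\Sigma$ be a ranked alphabet and $R$ a commutative ring. A *polynomial program* over $R$ with parameters $(N,n,k)$ assigns to each tree $t$ a configuration
$$(q(t),x(t),y(t))\in\{1,\dots,N\}\times R^k\times R^n .$$
For $t=\sigma(t_1,\dots,t_a)$, the symbol $\sigma$ and the states $q(t_i)$ select a rule, which specifies:

- the state $q(t)$;
- the vector $x(t)$, as a polynomial function of $x(t_1),\dots,x(t_a)$;
- the vector $y(t)$, as a multilinear function of $y(t_1),\dots,y(t_a)$ whose coefficients are polynomials in $x(t_1),\dots,x(t_a)$.

For $a=0$ these are constants. The program computes
$$f(t)=y(t)\cdot\beta_{q(t)}(x(t)),$$
where each $\beta_q$ is a vector of $n$ polynomials.

Words are the trees over one constant and a set of unary symbols. Weighted automata are the case $N=1$, $k=0$. P-finite automata are the case of words with $N=k=1$ and the update $x\mapsto x+1$. An arbitrary polynomial automaton with $k$ registers is obtained by taking $N=n=1$ and $y=1$.

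A *context* $c$ is a tree with one hole, and $c[t]$ is the result of filling the hole with $t$. For finite sets $S$ of trees and $C$ of contexts, let $H(S,C)$ be the matrix $(f(c[t]))_{t\in S,c\in C}$. Put
$$L=L(p,w):=Nn\,p^k\binom{w+k}{k+1}.$$

**Proposition 4.1.** *If $f$ is computed by a polynomial program over $\mathbb Z/p^w$, then $\lambda(H(S,C))\le L$ for all $S$ and $C$.*

*Proof.* By induction on the depth of the hole, for each context $c$ there are polynomials $g_{c,q,i}$ such that, for all $t$,
$$f(c[t])=\sum_{i=1}^n y_i(t)\,g_{c,q(t),i}(x(t)).$$
Thus every column lies in the image of the linear map $\mathcal P^{Nn}\to(\mathbb Z/p^w)^S$ that sends $(g_{q,i})$ to $\big(\sum_i y_i(t)g_{q(t),i}(x(t))\big)_{t\in S}$. By Proposition 3.1, this image has at most $p^L$ elements. ∎

### 4.2 Exact Learning over Machine Integers

Let $R=\mathbb Z/p^w$. The learner maintains a set $S$ of trees, initially empty, and a set $C$ of contexts, initially containing only the trivial context. Write $\mathrm{row}(t)=(f(c[t]))_{c\in C}$. Let $S^+$ consist of $S$ and all trees $\sigma(\bar u)$ whose children $\bar u=(u_1,\dots,u_a)$ lie in $S$.

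The table is *closed* if the rows of $S^+$ lie in the $R$-span of the rows of $S$. In that case we choose coefficients $\mu$ with
$$\mathrm{row}(\sigma(\bar u))=\sum_{u\in S}\mu_{\sigma,\bar u,u}\,\mathrm{row}(u). \tag{2}$$
These define a weighted automaton $\mathcal H$ with registers indexed by $S$. Its rule for $\sigma$ sends the unit vectors of $u_1,\dots,u_a$ to $(\mu_{\sigma,\bar u,u})_{u\in S}$, and its output vector is $(f(u))_{u\in S}$. Let $h$ be the function it computes.

**Proposition 4.2.** *Given a tree with $m$ nodes on which $f$ and $h$ differ, one can find, with $O(m(|S|+1))$ membership queries, a context $c$ and a tree $\sigma(\bar u)$ with children in $S$ such that*
$$f(c[\sigma(\bar u)])\ne\sum_{u\in S}\mu_{\sigma,\bar u,u}\,f(c[u]). \tag{3}$$

*Proof.* Regard the members of $S$ as additional constants. Extend $f$ by substituting the corresponding trees, and extend $h$ by assigning to each such constant its unit vector. Then $f$ and $h$ agree on these constants.

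A term on which they differ therefore has the form $c[\sigma(\bar u)]$, where $\bar u$ is a possibly empty tuple of the new constants. By multilinearity,
$$h(c[\sigma(\bar u)])=\sum_u\mu_{\sigma,\bar u,u}\,h(c[u]).$$
So either (3) holds, or $f(c[u])\ne h(c[u])$ for some $u\in S$. In the second case we repeat with $c[u]$, which has one fewer node labelled by $\Sigma$. ∎

Call this procedure `refuting_context`. The learner is as follows.

```
def modular_learner(S, C) =
  while some t in S⁺ has row(t) outside the span of the rows of S:
    S := S ∪ {t}
  H := the automaton given by (2)
  match equivalence_oracle(H) with
  | None   -> return H
  | Some t -> modular_learner(S, C ∪ {refuting_context(H, t)})
```

As in [17], trees in membership queries are written with shared subtrees.

**Theorem 4.3.** *The procedure `modular_learner` exactly identifies every polynomial program over $\mathbb Z/p^w$ with at most $L+1$ equivalence queries. It returns a weighted automaton of dimension at most $L$. For bounded arity, its running time is polynomial in $L$, $\log p$, $|\Sigma|$ and the size of the largest counterexample. For $p=2$ and fixed $k$, we have $L=O(Nnw^{k+1})$.*

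*Proof.* Adding rows or columns to a matrix never decreases $\lambda$. Each addition to $S$ strictly increases $\lambda(H(S,C))$. Hence $|S|\le L$ throughout, by Proposition 4.1.

Equation (2) is a linear relation among the rows of $H(S^+,C)$, and by (3) it fails once the new context is added. So the module of relations among these rows shrinks, and $\lambda(H(S^+,C))$ strictly increases. By Proposition 4.1, this happens at most $L$ times.

If the arity is at most $a$, then the table has at most $L+|\Sigma|L^a$ rows and $L+1$ columns. The set $S$ is closed under subtrees, so all queries have polynomial size. The remaining work consists of solving linear systems modulo $p^w$. ∎

The learner does not need to know $N$, $n$ or $k$.

We next consider online prediction. An adversary presents inputs one at a time, and the learner guesses each output before it is revealed. The learner may make membership queries between rounds.

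**Corollary 4.4.** *For fixed $k$ and bounded arity, polynomial programs over $\mathbb Z$ can be predicted with $O(NnB^{k+1})$ mistakes, where $B$ is the largest size of an output revealed so far. The time per round is polynomial in $N,n,B,|\Sigma|$ and the size of the input. The learner needs only the $2B+1$ low-order bits of each answer to a membership query.*

*Proof.* Run `modular_learner` on $f \bmod 2^w$, starting with $w=1$, and predict the representative in $[-2^{w-1},2^{w-1})$.

After a mistake, if the true output lies in this interval, then the input is a counterexample modulo $2^w$. Otherwise, double $w$ until the output lies in the interval, and restart. We always have $w\le2B+1$, and each value of $w$ accounts for at most $L(2,w)+1$ mistakes. ∎

The intermediate values, and the outputs on other inputs, may be arbitrarily large.

**Remark 4.5.** Theorem 4.3 extends to programs on lists of machine integers, where each letter carries a datum $d\in R$ that enters the register updates polynomially. The output is a polynomial function of each datum, so its finite differences of order at least $pw$ vanish. Newton interpolation then gives
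$$f(\dots d\dots)=\sum_{i<pw}\theta_i(d)\,f(\dots i\dots),$$
with explicit integers $\theta_i(d)$ independent of $f$. We learn the restriction to data less than $pw$ and extend each hypothesis by the same formula. The formula also converts any counterexample, one position at a time, into one with small data.

### 4.3 Learning over the Rationals

**Proposition 4.6.** *Let $f$ be computed by a polynomial program over $\mathbb Q$. Let $\delta$ be a common denominator of its constants, and let $p$ be a prime not dividing $\delta$. If $H(S,C)$ has rank $r\ge1$ and entries of size at most $B$, then*
$$r\le L(p,w),\qquad\text{where } w=\lceil B\log(2\delta)+\log r\rceil+1.$$
*In particular, for fixed $k$, the rank is bounded by a polynomial in $s$ and $B$.*

*Proof.* Take a nonsingular $r\times r$ submatrix. Its entries lie in $\mathbb Z[1/\delta]$ and have denominators less than $2^B$, so these denominators divide $\delta^B$. Multiplying by $\delta^B$ gives an integer matrix $A$ with
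$$0<|\det A|\le\big(r(2\delta)^B\big)^r\le2^{r(w-1)}.$$
Thus $v_p(\det A)\le r(w-1)$, and (1) gives $\lambda(A)\ge r$.

On the other hand, $\delta$ is invertible modulo $p^w$, so the program reduces to a program over $\mathbb Z/p^w$. Modulo $p^w$, the matrix $A$ is a unit multiple of a table of the reduced program. Hence $\lambda(A)\le L(p,w)$ by Proposition 4.1.

Finally, we can take $\log\delta=O(s)$ and, by Chebyshev's estimate, $p=O(s)$. Then
$$r=O\big(Nn\,s^k(sB+\log r)^{k+1}\big),$$
which bounds $r$ polynomially. ∎

For a program on words, let $B(m)$ be the largest size of an output on $\Sigma^{\le m}$.

**Theorem 4.7.** *Fix $k$. Polynomial programs over $\mathbb Q$ on words can be identified up to length $m$, and PAC learned with membership queries, in time polynomial in $s$, $m$ and $B(m)$. They are MAT learnable within the same bound, with $m$ the length of the longest counterexample.*

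*Proof.* Consider the rows of the Hankel matrix of $f_{\le m}$ indexed by words of length $i\le m$. Apart from zero columns, they form the table $H(\Sigma^i,\Sigma^{\le m-i})$ of $f$, whose entries have size at most $B(m)$. Rows indexed by words longer than $m$ are zero. By Proposition 4.6, the Hankel rank of $f_{\le m}$ is therefore polynomial in $s$, $m$ and $B(m)$.

The algorithm of Beimel et al. [5] learns any function of finite Hankel rank, using weighted automata as hypotheses. Its running time is polynomial in the rank, $|\Sigma|$, the length of the counterexamples and the size of the answers. Apply it to $f_{\le m}$. The last assertion follows from Proposition 3.2. ∎

For a P-finite automaton, $B(m)$ is polynomial in $m$, $s$ and the degree, and all the hypotheses above can be taken to be P-finite automata. This recovers the statement of the main theorem of [10].

## 5 Programs with Division

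An *arithmetic program* reads words and has $N$ control states, $k$ rational registers and an initial configuration. For each state and letter, it has a successor state and a circuit over $+,-,\times,\div$ that updates the registers. Each state also has an output circuit. We assume that every state is reachable and that no input causes a division by zero.

Write $q(u)$ and $x(u)$ for the state and registers after reading $u$. Starting in state $q$, reading $v$ and producing the output amounts to evaluating a circuit $\Gamma_{q,v}$. This circuit computes a rational function $g_{q,v}\in\mathbb Q(x_1,\dots,x_k)$. The *degree* of a rational function is the larger of the total degrees of its numerator and denominator in lowest terms.

In Sections 5.1–5.3 we assume that all $g_{q,v}$ have degree at most $D\ge1$. Section 5.4 reduces polynomial-time programs to this case. Put
$$\rho=N\binom{D+k}{k},\qquad K=N\binom{\rho^3D+k}{k}.$$

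### 5.1 Relations among Observations

Define a column vector $\xi(u)\in\mathbb Q^\rho$, indexed by pairs $(q,\alpha)$ with $|\alpha|\le D$. Its entry at $(q,\alpha)$ is $x(u)^\alpha$ if $q=q(u)$, and $0$ otherwise. Let $\mathbf a_v,\mathbf b_v\in\mathbb Q^\rho$ be the row vectors listing the coefficients of the numerators and denominators of the $g_{q,v}$ in lowest terms.

The circuit $\Gamma_{q(u),v}$ is defined at $x(u)$. Hence $g_{q(u),v}$ has some denominator that is nonzero there, and the reduced denominator divides it. Thus, for all $u$ and $v$,
$$\mathbf b_v\xi(u)\neq0\qquad\text{and}\qquad f(uv)=\frac{\mathbf a_v\xi(u)}{\mathbf b_v\xi(u)}. \tag{4}$$
We associate with $v$ the skew-symmetric $\rho\times\rho$ matrix
$$E_v=\mathbf a_v^\top\mathbf b_v-\mathbf b_v^\top\mathbf a_v .$$
These objects are used only in the analysis.

Fix a list $C=[c_1,\dots,c_\ell]$ of words with $\ell\le\rho^2$, and let $o(u)=(f(uc_j))_{j\le\ell}$. For $o\in\mathbb Q^\ell$, let $\nu(o)$ be the vector of all monomials of degree at most $\rho$ in $o$. This vector can be exponentially long, but the next proposition confines it to a small subspace.

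**Proposition 5.1.** *The vectors $\nu(o(u))$, for $u\in\Sigma^*$, span a space of dimension at most $K$.*

*Proof.* Scale $\nu(o(u))$ by the nonzero number $\prod_j(\mathbf b_{c_j}\xi(u))^\rho$. For each value of $q(u)$, the coordinates become fixed polynomials in $x(u)$ of degree at most $\ell\rho D\le\rho^3D$. ∎

The following is the key step.

**Proposition 5.2.** *Suppose that $E_v$ lies in the span of $E_{c_1},\dots,E_{c_\ell}$. Then for every nonempty $X\subseteq\Sigma^*$ there are polynomials $P,Q\in\mathbb Q[Z_1,\dots,Z_\ell]$ of degree at most $\rho$ such that*
$$f(uv)\,Q(o(u))=P(o(u))\quad\text{for all }u\in X,$$
*and $Q(o(u_0))\ne0$ for some $u_0\in X$.*

*Proof.* Let $M(Z)$ be the $\ell\times\rho$ matrix with rows $\mathbf a_{c_j}-Z_j\mathbf b_{c_j}$. By (4), we have $\xi(u)\in\ker M(o(u))$.

If $\xi,\eta\in\ker M(o)$, then for each $j$,
$$\xi^\top E_{c_j}\eta=(o_j\mathbf b_{c_j}\xi)(\mathbf b_{c_j}\eta)-(\mathbf b_{c_j}\xi)(o_j\mathbf b_{c_j}\eta)=0 .$$
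Hence $\xi^\top E_v\eta=0$. Taking $\xi=\xi(u)$ and dividing by $\mathbf b_v\xi(u)$, we obtain
$$f(uv)\,\mathbf b_v\eta=\mathbf a_v\eta\qquad\text{for all }\eta\in\ker M(o(u)). \tag{5}$$
It remains to find a suitable kernel vector that depends polynomially on the observation.

Choose $u_0\in X$ that maximises the rank $r$ of $M(o(u_0))$. Choose sets $I,J$ of $r$ rows and $r$ columns whose minor is nonzero at $o(u_0)$. For each column $i\notin J$, let $\eta_i(Z)$ be the vector supported on $J\cup\{i\}$ whose entries are the signed maximal minors of $M(Z)_{I,J\cup\{i\}}$, as in Cramer's rule. If $r=0$, this is the $i$-th unit vector. Its entries have degree at most $r\le\rho$.

Each entry of $M(Z)\eta_i(Z)$ is either zero or, up to sign, a minor of $M(Z)$ of order $r+1$. By maximality of $r$, it follows that $\eta_i(o(u))\in\ker M(o(u))$ for every $u\in X$.

At $u_0$, these $\rho-r$ vectors are linearly independent, so they span the kernel. The kernel contains $\xi(u_0)$, and $\mathbf b_v\xi(u_0)\ne0$. Hence $\mathbf b_v\eta_i(o(u_0))\ne0$ for some $i$. By (5), the polynomials $Q=\mathbf b_v\eta_i$ and $P=\mathbf a_v\eta_i$ are as required. ∎

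### 5.2 Predicting One Coordinate

We now give an online procedure that predicts $z=f(uv)$ from $o=o(u)$. Put
$$\varphi(o,z)=\big(z\,\nu(o),\ \nu(o)\big),\qquad\psi(o)=\big(\nu(o),\ 0\big).$$
The predictor keeps subspaces $U_1,U_2,\dots$, all initially zero. On input $o$ it proceeds as follows.

1. Find the least $j$ such that $\psi(o)\notin U_j$.
2. Predict the number $z'$ with $\varphi(o,z')\in U_j$, or $0$ if there is none.
3. If the true value $z$ differs from the prediction, add $\varphi(o,z)$ to $U_j$.

The index in step 1 exists because $\psi(o)\neq0$. The number in step 2 is unique because $\varphi(o,z')-\varphi(o,z'')=(z'-z'')\psi(o)$. Consequently, every mistake increases the dimension of some $U_j$.

**Proposition 5.3.** *If $E_v$ lies in the span of $E_{c_1},\dots,E_{c_\ell}$, then the predictor makes at most $2K^2$ mistakes on any sequence of examples $(o(u),f(uv))$. In all cases, each round takes time polynomial in $\rho$, the number of earlier mistakes and the size of the examples.*

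*Proof.* Put $X_1=\Sigma^*$, and define inductively
$$V_j=\big\langle\varphi(o(u),f(uv)):u\in X_j\big\rangle_{\mathbb Q},\qquad X_{j+1}=\{u\in X_j:\psi(o(u))\in V_j\}.$$
By Proposition 5.1, we have $\dim V_j\le2K$.

Suppose that $X_j$ is nonempty, and take $P,Q$ from Proposition 5.2 for $X=X_j$. Identify polynomials with their coefficient vectors. The functional $(\zeta,\zeta')\mapsto Q\cdot\zeta-P\cdot\zeta'$ vanishes on $V_j$ and takes the value $Q(o)$ at $\psi(o)$. So $Q(o(u))$ vanishes on all of $X_{j+1}$, but not on all of $X_j$. The dimension of $\langle\nu(o(u)):u\in X_j\rangle$ thus drops strictly when we pass from $j$ to $j+1$. By Proposition 5.1, we get $X_j=\emptyset$ and $V_j=0$ for all $j>K$.

We claim that $U_j\subseteq V_j$ at all times. Assume this holds before a round, and suppose that step 1 selects $j$ on input $o(u)$. Then $\psi(o(u))\in U_i\subseteq V_i$ for all $i<j$. Hence $u\in X_j$, and any vector added in step 3 lies in $V_j$. This proves the claim. The number of mistakes is therefore at most $\sum_j\dim V_j\le2K^2$.

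For the running time, we never write out $\nu(o)$. Each $U_j$ is stored as a list of examples. Weighting the monomials by multinomial coefficients gives a positive definite inner product with
$$\langle\nu(o),\nu(o')\rangle=(1+o\cdot o')^\rho .$$
We can therefore compute the Gram matrix of the stored vectors together with $\psi(o)$ and $\varphi(o,0)$. Its kernel is the space of linear relations among these vectors. Since $\varphi(o,z')=\varphi(o,0)+z'\psi(o)$, steps 1 and 2 reduce to rational linear systems of polynomial size. ∎

### 5.3 The Exact Learner

The learner starts with $C=[\varepsilon]$ and keeps a predictor $\pi_{\sigma,c}$ for each suffix $\sigma c$, where $\sigma\in\Sigma$ and $c\in C$. Its hypothesis $\mathcal H$ has $|C|$ registers, initially $o(\varepsilon)$. On reading $\sigma$, it replaces the register vector $o$ by $(\pi_{\sigma,c}(o))_{c\in C}$. Its output is the first register. Thus $\mathcal H$ is a program that uses arithmetic and zero tests.

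```
def arithmetic_learner(C) =
  create a fresh predictor π[σ,c] for each σ in Σ and c in C
  while true:
    match equivalence_oracle(H) with
    | None      -> return H
    | Some word ->
        find a prefix uσ of word and c in C with π[σ,c](o(u)) ≠ f(uσc)
        update π[σ,c] with the example (o(u), f(uσc))
        if π[σ,c] has now made more than 2K² mistakes:
          return arithmetic_learner(C·[σc])
```

**Theorem 5.4.** *Fix $k$. Arithmetic programs in which all $g_{q,v}$ have degree at most $D$ are exactly learnable, with a number of equivalence queries polynomial in $N$, $D$ and $|\Sigma|$. The running time is polynomial in these parameters, the length of the longest counterexample and the largest size of an answer.*

*Proof.* Suppose first that $N$ and $D$ are known. If all predictors were correct on the true observations along a counterexample, then by induction $\mathcal H$ would hold $o(u)$ after each prefix $u$, and its output would be correct. So the required $u,\sigma,c$ exist, and membership queries find them.

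Suppose that $|C|\le\rho^2$ and that $\sigma c$ is appended. By Proposition 5.3, the matrix $E_{\sigma c}$ lies outside the span of $\{E_{c'}:c'\in C\}$. The skew-symmetric matrices form a space of dimension $\binom\rho2$. By induction, $|C|\le1+\binom\rho2\le\rho^2$ throughout.

Each list $C$ receives at most $2|\Sigma|\rho^2K^2+1$ counterexamples. This bounds the number of equivalence queries. Words in $C$ have length less than $\rho^2$, so the time bound follows from Proposition 5.3.

If $N$ and $D$ are unknown, start with both guesses equal to $1$. Double them and restart whenever $|C|$ exceeds the resulting value of $\rho^2$. Every run obeys the above bounds in terms of its guesses, and a run with large enough guesses succeeds. ∎

### 5.4 Polynomial-Time Programs

The *cost* of a circuit at a point where it is defined is the sum of the sizes of the values at all its gates, including inputs and constants. Let $\tau$ be a nondecreasing function. An arithmetic program *runs in time $\tau$* if, for all $q$ and $v$, the cost of $\Gamma_{q,v}$ is at most
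$$\tau\big(s+|v|+\mathrm{size}(x)\big)$$
at every $x\in\mathbb Q^k$ where it is defined. Here $\mathrm{size}(x)$ is the sum of the sizes of the coordinates. For polynomial $\tau$, this says that the recursive procedure `prog` takes polynomial time in the size of its arguments and its input.

The next proposition is proved in Appendix A.

**Proposition 5.5.** *There is an absolute constant $\kappa$ with the following property. Let $\Gamma$ be a circuit with $t$ gates that is defined at some point. Suppose that its cost is at most $H$ at every integer point where it is defined and whose coordinates have size at most $\kappa t$. Then $\Gamma$ computes a rational function of degree at most $\kappa H$.*

**Theorem 5.6.** *Fix $k$ and a polynomial $\tau$. Arithmetic programs with $k$ registers that run in time $\tau$ can be identified up to length $m$, and PAC learned with membership queries, in time polynomial in $s$ and $m$. They are MAT learnable within the same bound, with $m$ the length of the longest counterexample.*

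*Proof.* For $|v|\le m$, the circuit $\Gamma_{q,v}$ has $O(s(m+1))$ gates. By Proposition 5.5, the degree of $g_{q,v}$ is at most some $D$ polynomial in $s$ and $m$.

Add to the control a counter up to $m$ and a sink with output zero. The resulting program computes $f_{\le m}$ and has at most $N(m+1)+1$ states. It satisfies the degree bound $D$ for suffixes of every length, and its outputs have size at most $\tau(2s+m)$. Theorem 5.4 gives the first assertion.

For PAC learning, where the learner is given $s$, the hypotheses must be efficiently evaluable. We let a hypothesis halt with output zero as soon as a register exceeds size $\tau(2s+m)$. True observations never exceed this size. So every error is still traceable to a predictor that errs on a true observation, and the analysis is unchanged.

The last assertion follows from Proposition 3.2, where an enumerated program is regarded as incorrect on any word on which it divides by zero. ∎

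## 6 Limits of Learnability

We first show that the query bound in Theorem 4.3 cannot have an exponent smaller than $k$.

**Proposition 6.1.** *Every deterministic exact learner for polynomial programs over $\mathbb Z/2^w$ with parameters $(1,n,k)$ makes at least $nw^k/(k+1)!$ membership and equivalence queries in total on some target.*

*Proof.* Consider the programs that start with $x=0$ and $y=(1,0,\dots,0)$, increment $x_i$ on the letter $a_i$, rotate $y$ on the letter $b$, and output $\sum_jy_jP_j(x)$. As the $P_j$ vary, the computed functions form a group isomorphic to $\mathcal P^n$.

While two candidates remain, the teacher can answer any query by revealing the value of some remaining candidate on one word. For an equivalence query, it chooses a candidate and a word that refute the hypothesis. The remaining candidates always form a coset, whose size falls by a factor of at most $2^w$ per query. By Proposition 3.1, the number of queries is at least
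$$\frac nw\binom{w+k}{k+1}\ \ge\ \frac{nw^k}{(k+1)!}. \qquad ∎$$

Angluin and Kharitonov [3] proved that Boolean formulas are not predictable in polynomial time with membership queries, provided that one of the following is intractable: inverting RSA, factoring Blum integers, or testing quadratic residuosity modulo a composite. The next proposition follows by a standard repeated-input reduction.

**Proposition 6.2.** *Under any of these assumptions, none of the following classes is PAC learnable with membership queries in polynomial time, even when all outputs lie in $\{0,1\}$:*

1. *polynomial programs over $\mathbb Z$ with unbounded $k$;*
2. *programs over $\mathbb Z$ with two registers, affine updates and equality tests;*
3. *polynomial programs with $k=2$ modulo a prime given in binary.*

*Proof.* Let $F$ be a formula over $\wedge,\vee,\neg$ with $\ell$ variables and $h$ leaves. For class 1, store the input bits in $\ell$ registers and output the arithmetisation of $F$.

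For class 2, a finite control of polynomial size can evaluate $F(u)$ on the input $(u\#)^h$, by short-circuit evaluation that inspects one leaf per block. It can also check that the input consists of $h$ blocks of $\ell$ bits. Register $x_1$ accumulates the current block by $x_1\mapsto2x_1+b$, and $x_2$ holds the previous block. Testing $x_1=x_2$ after each block but the first, we obtain a program that outputs $F(u)$ on $(u\#)^h$ and $0$ on all other words. Examples and membership queries for this program can be simulated from those for $F$.

For class 3, take a prime $p>2^\ell$ of size $O(\ell)$. Replace each test by multiplying a linear register by $1-(x_1-x_2)^{p-1}$, which has a circuit of size $O(\ell)$. ∎

## References

1. D. Angluin. Learning regular sets from queries and counterexamples. *Inf. Comput.* 75, 1987.
2. D. Angluin. Queries and concept learning. *Machine Learning* 2, 1988.
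3. D. Angluin and M. Kharitonov. When won't membership queries help? *J. Comput. Syst. Sci.* 50, 1995.
4. Q. Aristote, S. van Gool, D. Petrişan and M. Shirmohammadi. Learning weighted automata over number rings, concretely and categorically. arXiv:2504.16596, 2025.
5. A. Beimel, F. Bergadano, N. Bshouty, E. Kushilevitz and S. Varricchio. Learning functions represented as multiplicity automata. *J. ACM* 47, 2000.
6. M. Benedikt, T. Duff, A. Sharad and J. Worrell. Polynomial automata: zeroness and applications. *LICS*, 2017.
7. N. Bertram, D. Luckhardt and A. Silva. General semiring conditions for weighted L\* termination. arXiv:2610.41184, 2026.
8. E. Bombieri and J. Pila. The number of integral points on arcs and ovals. *Duke Math. J.* 59, 1989.
9. N. Bshouty, C. Tamon and D. Wilson. Learning matrix functions over rings. *Algorithmica* 22, 1998.
10. A. Buna-Marginean, V. Cheval, M. Shirmohammadi and J. Worrell. On learning polynomial recursive programs. *POPL*, 2024. arXiv:2310.14725.
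11. D. R. Heath-Brown. The density of rational points on curves and surfaces. *Ann. of Math.* 155, 2002.
12. G. van Heerdt, C. Kupke, J. Rot and A. Silva. Learning weighted automata over principal ideal domains. *FoSSaCS*, 2020.
13. D. Helmbold, R. Sloan and M. Warmuth. Learning nested differences of intersection-closed concept classes. *Machine Learning* 5, 1990.
14. A. J. Kempner. Polynomials and their residue systems. *Trans. Amer. Math. Soc.* 22, 1921.
15. H. Krawczyk. How to predict congruential generators. *CRYPTO*, 1989.
16. J. Lagarias and J. Reeds. Unique extrapolation of polynomial recurrences. *SIAM J. Comput.* 17, 1988.
17. I. Marušić and J. Worrell. Complexity of equivalence and learning for multiplicity tree automata. *J. Mach. Learn. Res.* 16, 2015.
18. L. Pitt. Inductive inference, DFAs, and computational complexity. *Analogical and Inductive Inference*, 1989.
19. H. Seidl, A. Flexeder and M. Petter. Analysing all polynomial equations in $\mathbb Z_{2^w}$. *SAS*, 2008.
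20. E. D. Sontag. *Polynomial Response Maps*. Springer, 1979. See also arXiv:2609.36423.
21. M. Walsh. The algebraicity of ill-distributed sets. *Geom. Funct. Anal.* 24, 2014.

## A Proof of Proposition 5.5

All implied constants in this proof are absolute. We restrict the function to a line, and then show that its graph lies on a curve of degree $O(H)$.

**Restriction to a line.** Without cancelling common factors, write each gate as a quotient of polynomials of degree at most $2^t$. Let $\Pi$ be the product of the numerators of all divisors. Then $\Gamma$ is defined exactly where $\Pi\ne0$, and $\Pi$ is a nonzero polynomial of degree at most $t2^t$. Write the function computed by $\Gamma$ as $P/Q$ in lowest terms, and let $e\le2^t$ be its degree. We may assume that $e\ge1$.

Let $\alpha,\beta$ be tuples of indeterminates. The substitution $\alpha\mapsto\alpha+\beta T$ is an automorphism of $\mathbb Q[\alpha,\beta,T]$. Hence $P(\alpha+\beta T)$ and $Q(\alpha+\beta T)$ are coprime, and their resultant in $T$ is nonzero. Multiply this resultant by $\Pi(\alpha)$ and by the leading forms of $P$ and $Q$ evaluated at $\beta$. The product is a nonzero polynomial of degree $2^{O(t)}$, so it is nonzero at some integer vectors $\alpha,\beta$ with coordinates of size $O(t)$.

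Fix such vectors. Then $\gamma(T)=(P/Q)(\alpha+\beta T)$ has degree exactly $e$. Write $\gamma=P_0/Q_0$ in lowest terms. The circuit is defined at $\alpha$ and each gate contributes at least $1$ to the cost, so $H\ge t$. We may assume that $H<2^t$, as otherwise $e\le H$.

Put $d=\lceil cH\rceil$, for a constant $c$ chosen below. Let $I$ consist of the first $d(e+1)$ positive integers $i$ with $\Pi(\alpha+\beta i)\ne0$. These are at most $d(e+1)+t2^t$, so they have size $O(t+\log d)$. If $\kappa$ is large enough in terms of $c$, the cost bound $H$ applies at all the points $\alpha+\beta i$.

**An auxiliary polynomial.** We claim that some nonzero $\Phi(T,Z)$, of degree less than $d$ in each variable, vanishes at $(i,\gamma(i))$ for every $i\in I$.

Suppose not, and put $r=d^2$. Then there are $r$ elements $i\in I$ whose vectors $(i^j\gamma(i)^l)_{0\le j,l<d}$ are linearly independent. Multiply each vector by the $(d-1)$-th power of the denominator of $\gamma(i)$. This gives a nonsingular integer matrix $A$ with
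$$\log|\det A|=O\big(rd\,(H+\log d)\big). \tag{6}$$

Call a prime $p$ *bad* for $i$ if it divides the numerator or denominator of a nonzero gate value at $\alpha+\beta i$. The product of the primes that are bad for $i$ is at most $2^{2H}$. Hence, if $b_p$ is the number of rows for which $p$ is bad,
$$\sum_p b_p\log p\le2rH.$$

When $p$ is not bad for $i$, the circuit can be evaluated modulo $p$, and so $\gamma(i)\bmod p$ is determined by $i\bmod p$. Any two such rows with congruent indices are therefore proportional modulo $p$. It follows that $A$ has rank at most $p+b_p$ modulo $p$. By (1) with $w=1$,
$$v_p(\det A)\ge r-p-b_p .$$
Summing over primes $p\le r/2$ and using Chebyshev's estimate, we get
$$\log|\det A|\ \ge\ \frac r2\sum_{p\le r/2}\log p-2rH\ =\ \Omega(r^2)-2rH.$$
Together with (6), this gives $d=O(H+\log d)$, with a constant independent of $c$. This is false for sufficiently large $c$, which proves the claim.

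**The degree bound.** The polynomial $Q_0(T)^{d-1}\Phi(T,\gamma(T))$ has degree at most $(d-1)(e+1)<|I|$ and vanishes on $I$. It is therefore zero. By Gauss's lemma, $Q_0(T)Z-P_0(T)$ divides $\Phi$ in $\mathbb Q[T,Z]$. Comparing degrees in $T$ gives $e<d$, and so $e\le\kappa H$ once $\kappa\ge c$. ∎
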